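\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1*}\innercustomthm}
{\endinnercustomthm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\norm}[1]{\Vert#1\Vert}
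\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Wall}{\mathrm{W}}

\title[Moments of the half-line SHE]{Moments of All Real Orders for the Half-Line Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calZ(t,x)$ solve the stochastic heat equation on the half-line, with multiplicative spacetime white noise, Robin boundary parameter $A$, and a unit mass at the boundary as initial data. For all real $A$ and all real $p$, we find the exponential growth rate of the $p$-th moment of $\calZ(2t,0)$, and we deduce the full one-point large deviation principle at speed $t$ for the half-line Kardar--Parisi--Zhang equation. Earlier work covered positive moments and the upper tail at $A=-\frac12$. We also obtain exact prefactors for the moments and the tail probabilities. For endpoints at a distance of order $t$ from the boundary, we find the positive moment exponents and the upper-tail rate function. In the bound phase $A<-\frac12$, Kardar's replica formula turns out to be valid for real $p$ exactly when $p\geq A+\frac12$.
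\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Stochastic Heat Equation (SHE) on the half-line,
\begin{align}\label{e.she}
\partial_t\calZ=\tfrac12\partial_{xx}\calZ+\xi\calZ\quad(x>0),
\qquad \partial_x\calZ(t,0)=A\calZ(t,0),
\qquad \calZ(0,\cdot)=\delta_0,
\end{align}
where $\xi$ is spacetime white noise and $A\in\R$. The equation has a unique mild solution, which is almost surely positive \cite{CS18,Par19}. This solution is the partition function of a continuum directed polymer that starts at a wall. The wall attracts the polymer when $A<0$ and repels it when $A>0$. The function $\log\calZ$ is the Hopf--Cole solution of the half-line Kardar--Parisi--Zhang (KPZ) equation with boundary slope $A$. We write
\begin{align*}
u:=A+\tfrac12,\qquad U_t:=\calZ(2t,0)e^{\frac t{12}},\qquad H_t:=\log U_t,
\end{align*}
and $a_+:=\max\{a,0\}$, $a_-:=\min\{a,0\}$.

Kardar \cite{Kar85} predicted that the polymer is bound to the wall for $u<0$, and that the disorder unbinds it for $u>0$. At the level of typical fluctuations this transition is now understood. For $u=0$, the variable $t^{-1/3}H_t$ has a GOE Tracy--Widom limit \cite{BBCW18,Par19}. Imamura, Mucciconi and Sasamoto \cite{IMS} proved the Baik--Rains crossover near $u=0$ and Gaussian fluctuations for $u<0$.

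We study deviations of $H_t$ of order $t$, together with the growth rates of the moments $\Ex[U_t^p]$. For the SHE $\calZ^{\R}$ on the whole line, started from $\delta_0$, Das and Tsai \cite{DT21} proved
\begin{align}\label{e.DT}
\lim_{t\to\infty}\frac1t\log\Ex\big[(\calZ^\R(2t,0)e^{\frac t{12}})^p\big]=\frac{p^3}{12},\qquad p>0,
\end{align}
and deduced the upper-tail rate function $\frac43y^{3/2}$. Their result was extended to general initial data in \cite{GL23}, and their method to the asymmetric exclusion process in \cite{DasZhu22}. The closest work to ours is that of Lin \cite{Lin21}, who treated the half-line at the critical value $u=0$. There the Laplace transform of $U_t$ is a multiplicative functional of the GOE point process, and Lin obtained the exponents $p^3/3$, $p>0$, and the upper-tail rate function $\frac23y^{3/2}$.

For $u\neq0$, to our knowledge, neither the exponents of noninteger order nor the rate function had been established. There are predictions in the physics literature. Integer moments solve the delta Bose gas on the half-line. Its ground state was found in \cite{Kar85}, and its boundary bound states were classified in \cite{DKLT20}; see also \cite{BBC16,BLD21}. According to these works, $n$ particles bind to the wall exactly when $n>2u$. The replica method continues the ground state contribution to noninteger $n$. Tails for special boundary parameters were predicted in \cite{KLD18,MV18,ALM19}. For discrete half-space models, rigorous moderate deviation bounds were recently obtained in \cite{DauZha26,ZenZha26}.

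Our main result covers every boundary parameter and every real order. Define
\begin{align}\label{e.Lambda}
\Lambda_u(p):=\begin{cases}\frac{p^3}{12}+p\,(\frac p2-u)_+^2,&p\geq u_-,\\[3pt] \frac13u_-^3,&p\leq u_-,\end{cases}
\qquad
\Phi_u(y):=\begin{cases}+\infty,&y<0,\\ \frac43y^{3/2},&y\geq0,\ \sqrt y\leq u,\\[2pt] \frac23y^{3/2}+uy-\frac13u^3,&y\geq 0,\ \sqrt y\geq u.\end{cases}
\end{align}

\begin{theorem}\label{t.main}
Fix any $A\in\R$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item For every $p\in\R$, we have $\displaystyle\lim_{t\to\infty}\tfrac1t\log\Ex[U_t^p]=\Lambda_u(p)$.
\item The variables $H_t/t$ satisfy the large deviation principle on $\R$ with speed $t$ and good rate function $\Phi_u$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p\geq\max\{u,2u\}$ we have $\Lambda_u(p)=\frac13((p-u)^3+u^3)$. This is the formal continuation of the bound state energy in \cite{Kar85,DKLT20}. When $u>0$, the rate function agrees with the whole-line one up to $y=u^2$, where its second derivative jumps. When $u<0$, the typical value of $H_t/t$ is $u^2$, and the theorem also describes the lower deviations $0\leq y<u^2$. In this case the exponent is constant for $p\leq u$, so the replica formula fails for $p<u$.
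\end{remark}

For $p>u_-$, part (a) comes from a more precise statement, which allows complex $p$.

\begin{customthm}{\ref*{t.main}(a)}\label{t.sharp}
The following estimates hold as $t\to\infty$. They are uniform for $p$ in a compact subset of the indicated region, and $\kappa>0$ depends only on $u$ and on that subset.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item If $\Re p>\max\{u,2u\}$, then
\begin{align}\label{e.J}
\Ex[U_t^p]=J(p)+O\big(e^{t(\Lambda_u(\Re p)-\kappa)}\big),\qquad J(p):=\frac{\Gamma(2p-2u)}{\Gamma(p-2u)}\,e^{\frac t3((p-u)^3+u^3)}.
\end{align}
\item If $0<\Re p<2u$, then
\begin{align*}
\Ex[U_t^p]=\frac{\Gamma(p)^3\,\Gamma(u-\frac p2)^2}{2\sqrt\pi\,\Gamma(u+\frac p2)^2}\,\frac{e^{tp^3/12}}{(pt)^{3/2}}\big(1+O(t^{-1})\big)+O\big(e^{t(\Lambda_u(\Re p)-\kappa)}\big).
\end{align*}
\item If $p=2u>0$, then $\Ex[U_t^p]=\Gamma(p)(\pi pt)^{-1/2}e^{tp^3/12}(1+O(t^{-1}))$.
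\end{enumerate}
\end{customthm}

At $p=1$ these formulas reduce to the large time asymptotics of the Robin heat kernel. Complex values of $p$ give the tail probabilities up to a factor $1+o(1)$, which sharpens \cite{Lin21} at $u=0$ as well.

\begin{theorem}\label{t.tail}
Fix $y>0$ with $y\neq u^2$, and let $t\to\infty$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item If $\sqrt y>|u|$, then
\begin{align*}
\Pr[H_t\geq ty]\sim\frac{\Gamma(2\sqrt y)}{2\sqrt{\pi t}\;y^{1/4}\,|u+\sqrt y|\,\Gamma(\sqrt y-u)}\,e^{-t\Phi_u(y)}.
\end{align*}
If $\sqrt y<-u$, the same formula holds for $\Pr[H_t\leq ty]$.
\item If $\sqrt y<u$, then
\begin{align*}
\Pr[H_t\geq ty]\sim\frac{\Gamma(2\sqrt y)^3\,\Gamma(u-\sqrt y)^2}{16\pi t^2\,y^{3/2}\,\Gamma(u+\sqrt y)^2}\,e^{-t\Phi_u(y)}.
\end{align*}
\item If $u<0$, there is $\kappa>0$ such that, for each $k\geq1$, the $k$-th cumulant of $H_t$ equals
\begin{align*}
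t\Lambda_u^{(k)}(0)+(2^k-1)(\log\Gamma)^{(k)}(-2u)+O(e^{-\kappa t}).
\end{align*}
\end{enumerate}
\end{theorem}

Our last result moves the ends of the polymer away from the wall. Let $\calZ^A_{0,T}(x,x')$ denote the solution at $(T,x')$ started from $\delta_x$.

\begin{theorem}\label{t.ends}
Fix $A\in\R$ and $x,x'\geq0$. Set $\bar x:=\frac{x+x'}2$, $\hat x:=\frac{x-x'}2$, and $V_t:=\calZ^A_{0,2t}(tx,tx')e^{\frac t{12}}$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item For every $p>0$,
\begin{align*}
\lim_{t\to\infty}\tfrac1t\log\Ex[V_t^p]=\max\big\{\tfrac{p^3}{12}-p\hat x^2,\ \Lambda_{u+\bar x}(p)-p\bar x^2\big\}.
\end{align*}
\item For every $y>\max\{-\hat x^2,(u+\bar x)_-^2-\bar x^2\}$,
\begin{align*}
\lim_{t\to\infty}\tfrac1t\log\Pr[\log V_t\geq ty]=-\min\big\{\tfrac43(y+\hat x^2)^{3/2},\ \Phi_{u+\bar x}(y+\bar x^2)\big\}.
\end{align*}
\item For $p>0$, Theorem~\ref{t.main}(a) remains true if $\delta_0$ in \eqref{e.she} is replaced by any bounded measurable $f\geq0$ that is not almost everywhere zero.
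\end{enumerate}
\end{theorem}

The two expressions in (a) and (b) come from paths that avoid the wall and paths that visit it. If $xx'>0$, they cross transversally at $p=2(u+\bar x+\sqrt{xx'})$, provided this number is positive. A first-order transition of this kind was predicted at short times, for a reflecting wall, in \cite{ALM19}.

We use two exact results. To state them, let $\int_{(d)}\d z$ stand for $\frac1{2\pi\ii}\int_{d-\ii\infty}^{d+\ii\infty}\d z$, and set
\begin{align*}
\calL_u(s):=\Ex[e^{-sU_t}],\qquad g_a(z):=\Gamma(2z)\frac{\Gamma(a-z)}{\Gamma(a+z)}e^{tz^3/3},\qquad R(z,w):=\frac{z-w}{z+w},\qquad Q(z,w):=\frac{\sin\pi(z-w)}{\sin\pi(z+w)}.
\end{align*}
The first is the Fredholm Pfaffian formula of \cite[Theorem 1.3]{IMS}, predicted in an equivalent form in \cite{KLD20}. For $u>0$, $s>0$ and $0<d<\min\{u,\frac12\}$,
\begin{align}\label{e.IMS}
\calL_u(s)=1+\sum_{\ell\geq1}\frac{(-1)^\ell}{\ell!}\int_{(-\log s,\infty)^\ell}\Pf\left[\begin{pmatrix}\mathsf k&-\partial_2\mathsf k\\-\partial_1\mathsf k&\partial_1\partial_2\mathsf k\end{pmatrix}(X_i,X_j)\right]_{i,j=1}^\ell\d X,
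\end{align}
where $\mathsf k(X,Y):=\int_{(d)}\int_{(d)}Q(z,w)g_u(z)g_u(w)e^{-zX-wY}\,\d z\,\d w$.

The second is an identity of Parekh \cite[Theorem 1.1]{Par22}. Let $\widetilde\calZ$ solve the half-line SHE with the Dirichlet boundary condition and initial data $e^{B(x)-ux}$, where $B$ is an independent standard Brownian motion. Then, for all $u\in\R$ and $T>0$,
\begin{align}\label{e.Parekh}
\calZ(T,0)\overset{\mathrm{law}}=\lim_{x\downarrow0}x^{-1}\widetilde\calZ(T,x).
\end{align}

\subsection{What changes at a wall}
The quantity $1-\calL_u(s)$ is comparable to $\Ex[\min\{sU_t,1\}]$, so its size controls moments only of order below one. Once $A>0$, the transition at $p=2u$ lies outside this range. The idea of \cite{DT21} is to differentiate the Laplace transform before estimating it. With $D_n:=(-1)^ns^n\partial_s^n$,
\begin{align}\label{e.frac}
\Ex[U_t^p]=\frac1{\Gamma(n-p)}\int_0^\infty s^{-p-1}D_n\calL_u(s)\,\d s,\qquad \Re p<n,
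\end{align}
whenever $\Ex[U_t^{\Re p}]<\infty$. This follows from $D_n\calL_u(s)=\Ex[(sU_t)^ne^{-sU_t}]$ and Fubini's theorem. One then truncates the integral, expands $\calL_u$ in a series, and shows that the first nonconstant term dominates. We follow this plan.

In \cite{DT21,Lin21} the variable $s$ enters through a scalar weight on a fixed point process, and the derivatives of this weight have a definite sign. The kernel $\mathsf k$ has no evident structure of this kind. In addition, \eqref{e.IMS} breaks down as $u\downarrow0$, because the pole of $g_u$ at $z=u$ pinches the contour. For $u<0$ we also need a formula whose first term remains accurate when $\calL_u(s)$ is exponentially small.

\subsection{The approach}
We rewrite \eqref{e.IMS} as a sum of $m$-fold contour integrals over even $m$. Each integral is a multilinear form that is bounded in $L^1$, so positivity is not needed. Differentiating in $s$ removes the poles of $Q$, and we can then move the contours to the right. The residues at $z=u$ and $w=u$ produce $J(p)$.

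Next we use \eqref{e.Parekh} to show that $\calL_u(s)$ is entire in $u$, and we continue the series across $u=0$. The result is the same series with parameter $|u|$, summed over \emph{odd} $m$ and multiplied by $e^{tu^3/3}s^u$. Its first term is a single integral and governs all orders $p>u$. A Fredholm Pfaffian formula for $u<0$ was also obtained by analytic continuation in \cite{IMS}; we derive the form that we need directly. The remaining negative orders are handled with Ehrhard's inequality.

\subsection*{Outline}
Section~\ref{s.frame} derives the series and splits the moments into a leading term and remainders. Section~\ref{s.lead} evaluates the leading term, and Section~\ref{s.higher} bounds the rest of the series. Theorems~\ref{t.sharp}, \ref{t.main} and \ref{t.tail} are proved in Section~\ref{s.proof}, and Theorem~\ref{t.ends} in Section~\ref{s.ends}.

\section{Framework of the proof}\label{s.frame}

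The letters $c,C$ denote positive constants. They may depend on $u$ and on the parameters fixed in each statement. We write $f\asymp g$ for $cg\leq f\leq Cg$, and $(a)_j:=a(a+1)\cdots(a+j-1)$, so that $D_js^p=(-p)_js^p$.

We have $|e^{tz^3/3}|=\exp(\frac t3(\Re z)^3-t(\Re z)(\Im z)^2)$. Every other factor in our contour integrals grows at most exponentially in vertical strips, away from its poles. This Gaussian decay in the right half-plane justifies the contour shifts, exchanges of contour integrals, and Mellin inversions below.

\subsection{Green's functions}
Let $\varphi_T(x):=(2\pi T)^{-1/2}e^{-x^2/2T}$ and $P^\R_T(x,y):=\varphi_T(x-y)$. For $x,y\geq0$, the Dirichlet and Robin heat kernels are
\begin{align}\label{e.robin}
P_T^\Dir(x,y):=\varphi_T(x-y)-\varphi_T(x+y),\qquad P_T^A(x,y):=P_T^\Dir(x,y)-2\int_0^\infty e^{-Az}\varphi_T'(x+y+z)\,\d z.
\end{align}
We extend them by zero off $\R_{\geq0}^2$. For $\bullet\in\{\R,\Dir,A\}$, and with a single white noise $\xi$, define
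\begin{align}\label{e.chaos}
\calZ^\bullet_{S,T}(x,y):=\sum_{k\geq0}\int_{S<T_1<\dots<T_k<T}\int_{\R^k}\prod_{i=0}^kP^\bullet_{T_{i+1}-T_i}(x_i,x_{i+1})\prod_{i=1}^k\xi(\d T_i\,\d x_i),
\end{align}
where $(T_0,x_0)=(S,x)$ and $(T_{k+1},x_{k+1})=(T,y)$. Then $\calZ(T,y)=\calZ^A_{0,T}(0,y)$. These kernels have mean $P^\bullet_{T-S}$, are stationary in time, and are independent over disjoint time intervals. They compose according to the Chapman--Kolmogorov identity. Let $\mathcal N$ be the standard normal distribution function.

\begin{lemma}\label{l.compare}
Fix $S<T$ and $x,y\geq0$, and abbreviate $\calZ^\bullet=\calZ^\bullet_{S,T}(x,y)$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item Almost surely $0\leq\calZ^\Dir\leq\calZ^\R$, and $\calZ^\Dir\leq\calZ^{A'}\leq\calZ^A$ for $A\leq A'$.
\item The function $r\mapsto\mathcal N^{-1}(\Pr[\log\calZ^A\leq r])$ is concave.
\end{enumerate}
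\end{lemma}

\begin{proof}
We use a martingale approximation, as in \cite{QRV}. Let $\mathbf W^\bullet$ be the finite measure on paths from $(S,x)$ to $(T,y)$ whose finite-dimensional densities are the products in \eqref{e.chaos}. It is a Brownian bridge measure that is free, killed at $0$, or reflected and weighted by an exponential of its local time. By \eqref{e.robin}, $\mathbf W^\Dir\leq\mathbf W^\R$ and $\mathbf W^\Dir\leq\mathbf W^{A'}\leq\mathbf W^A$.

Take an orthonormal basis $(e_i)$ of $L^2([S,T]\times\R)$ consisting of bounded functions. Set $\xi_i:=\langle\xi,e_i\rangle$ and $e_i(\gamma):=\int_S^Te_i(r,\gamma_r)\,\d r$. Then
\begin{align}\label{e.mart}
\Ex[\calZ^\bullet\,|\,\xi_1,\dots,\xi_n]=\int\exp\Big(\sum_{i\leq n}\big(\xi_ie_i(\gamma)-\tfrac12e_i(\gamma)^2\big)\Big)\mathbf W^\bullet(\d\gamma).
\end{align}
Indeed, multiplying either side by $\exp\sum_{i\leq n}(c_i\xi_i-\frac12c_i^2)$ and taking the expectation gives $\int\exp(\sum_{i\leq n}c_ie_i(\gamma))\mathbf W^\bullet(\d\gamma)$. Part (a) follows by martingale convergence.

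The logarithm of \eqref{e.mart} is convex in $(\xi_1,\dots,\xi_n)$. Ehrhard's inequality \cite{Ehr83} says that $\mathcal N^{-1}$ of the Gaussian measure of a convex set is concave under Minkowski combinations. Applied to sublevel sets, it gives (b) for \eqref{e.mart}. The concavity passes to the limit at continuity points of the distribution function, and to all points by right continuity.
\end{proof}

We also record the one-sided G\"artner--Ellis argument of \cite[Section 5]{DT21}.

\begin{lemma}\label{l.tilt}
Let $X_t\geq0$ be random variables. Suppose that $\lambda(p):=\lim\frac1t\log\Ex[X_t^p]$ exists, and is $C^1$ and strictly convex, on an interval $(0,p_1)$. If $y=\lambda'(p)$ with $p\in(0,p_1)$, then $\lim\frac1t\log\Pr[X_t\geq e^{ty}]=\lambda(p)-py$.
\end{lemma}

\begin{proof}
The upper bound is Markov's inequality. For $p'\in(p,p_1)$, weight $\Pr$ by $X_t^{p'}/\Ex[X_t^{p'}]$. By Chernoff's bound, $\frac1t\log X_t\to\lambda'(p')>y$ in probability under the weighted laws. Hence the lower limit is at least $\lambda(p')-p'\lambda'(p')$. Let $p'\downarrow p$.
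\end{proof}

\subsection{A series for every boundary parameter}
In this subsection $s,t>0$ are fixed. Let $a\in\mathbb C$ and $d\in(0,\frac12)$ be such that $\Gamma(a-z)$ has no pole with $\Re z=d$. Set $F_0^{a,d}:=1$ and
\begin{align}
F_m^{a,d}(s)&:=\frac1{m!}\int_{(d)^m}\prod_{i<j}R(z_i,z_j)Q(z_i,z_j)\prod_{i=1}^mg_a(z_i)s^{z_i}\,\d z_i,\label{e.F}\\
K_s(x,y)&:=\int_{(d)}\int_{(d)}zw\,Q(z,w)g_a(z)g_a(w)s^{z+w}e^{-xz-yw}\,\d z\,\d w,\qquad f_s(x):=\int_{(d)}zg_a(z)s^ze^{-xz}\,\d z.\notag
\end{align}
For these two functions, $\norm\cdot$ denotes the norm of $L^1(\R_{\geq0}^2)$ or $L^1(\R_{\geq0})$.

\begin{lemma}\label{l.multi}
With $\ell:=\lfloor m/2\rfloor$,
\begin{align}\label{e.multi}
F_m^{a,d}(s)=\frac1{2^\ell\ell!}\int_{\R_{\geq0}^m}\prod_{i<j}\sgn(x_j-x_i)\;f_s(x_m)^{m-2\ell}\prod_{i=1}^\ell K_s(x_{2i-1},x_{2i})\,\d x.
\end{align}
If $0<d<u$, then $F_{2\ell}^{u,d}(s)$ is the $\ell$-th summand in \eqref{e.IMS}.
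\end{lemma}

\begin{proof}
The argument is a variant of de Bruijn's \cite{dB55}. Schur's Pfaffian identity states that, for $\Theta=R$,
\begin{align}\label{e.schur}
\prod_{i<j}\Theta(z_i,z_j)=\frac1{2^\ell\ell!}\sum_{\sigma\in\mathbb S_m}\sgn(\sigma)\prod_{i=1}^\ell\Theta(z_{\sigma(2i-1)},z_{\sigma(2i)}).
\end{align}
The case of odd $m$ follows from the even case by setting $z_{m+1}=0$. Replacing $z_i$ by $\tan\pi z_i$ gives \eqref{e.schur} for $\Theta=Q$. Replacing $z_i$ by $e^{-Nx_i}$ and letting $N\to\infty$ gives it for $\Theta(x,y)=\sgn(y-x)$. Since $\int_{\R_{\geq0}^2}\sgn(y-x)zwe^{-zx-wy}\,\d x\,\d y=R(z,w)$, it follows that
\begin{align}\label{e.debruijn}
\prod_{i<j}R(z_i,z_j)=\int_{\R_{\geq0}^m}\prod_{i<j}\sgn(x_j-x_i)\prod_{i=1}^mz_ie^{-z_ix_i}\,\d x.
\end{align}
Expand $\prod Q$ in \eqref{e.F} by \eqref{e.schur}. As $\prod R$ is antisymmetric, all $m!$ permutations contribute equally. Inserting \eqref{e.debruijn} then gives \eqref{e.multi}.

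For the second claim, put $\phi_{2i-1}(z):=e^{-zX_i}$ and $\phi_{2i}(z):=ze^{-zX_i}$. The $(\alpha,\beta)$ entry of the $2\ell\times2\ell$ matrix in \eqref{e.IMS} is $\int_{(d)}\int_{(d)}Q(z,w)\phi_\alpha(z)\phi_\beta(w)g_u(z)g_u(w)\,\d z\,\d w$. Its Pfaffian is therefore
\begin{align*}
\int_{(d)^{2\ell}}\prod_{\alpha<\beta}Q(z_\alpha,z_\beta)\prod_\alpha\phi_\alpha(z_\alpha)g_u(z_\alpha)\,\d z_\alpha.
\end{align*}
Integration in $X_i$ produces $\frac12(1-R(z_{2i-1},z_{2i}))s^{z_{2i-1}+z_{2i}}$. The constant $1$ contributes nothing, because $\prod Q$ is antisymmetric. Antisymmetrizing the remaining product by \eqref{e.schur} gives $F_{2\ell}^{u,d}(s)$.
\end{proof}

By \eqref{e.multi}, $|F_m^{a,d}(s)|\leq\norm{f_s}^{m-2\ell}\norm{K_s}^\ell/\ell!$. Hence
\begin{align*}
\mathsf E^{a,d}:=\sum_{m\text{ even}}F_m^{a,d}(s),\qquad \mathsf O^{a,d}:=\sum_{m\text{ odd}}F_m^{a,d}(s)
\end{align*}
converge locally uniformly in $a$. They are holomorphic in $a$ as long as no pole meets the contour.

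\begin{lemma}\label{l.entire}
The function $u\mapsto\calL_u(s)$ extends to an entire function.
\end{lemma}

\begin{proof}
For $x\in(0,1]$ and $M\in\Z_{\geq0}$, set $\Psi_M:=\exp(-\frac sx\int_0^Me^{B(y)}\calZ^\Dir_{0,2t}(y,x)\,\d y)$. For real $u$, the Cameron--Martin formula gives
\begin{align}\label{e.girsanov}
\Ex\big[e^{-\frac sx\widetilde\calZ(2t,x)}\big]=1+\sum_{M\geq1}\Ex\big[(\Psi_M-\Psi_{M-1})e^{-uB(M)-u^2M/2}\big].
\end{align}
Each summand is entire in $u$, and $\Ex|e^{-uB(M)-u^2M/2}|^2=e^{|u|^2M}$ for $u\in\mathbb C$. We have $|\Psi_M-\Psi_{M-1}|\leq1$ and $P^\Dir_{2t}(y,x)\leq\frac{xy}t\varphi_{2t}(x-y)$. Therefore
\begin{align*}
\Ex|\Psi_M-\Psi_{M-1}|^2\leq\frac sx\int_{M-1}^Me^{y/2}P_{2t}^\Dir(y,x)\,\d y\leq Ce^{-cM^2},
\end{align*}
with constants depending only on $s,t$. By the Cauchy--Schwarz inequality, the right side of \eqref{e.girsanov} is entire and locally bounded in $u$, uniformly in $x$. By \eqref{e.Parekh}, it converges to $\calL_u(s)$ for real $u$ as $x\downarrow0$. Vitali's theorem finishes the proof.
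\end{proof}

From now on, set $v:=|u|$. Let $v_*$ be the smallest positive pole of $g_v$, so $v_*=v$ if $v>0$ and $v_*=1$ if $v=0$. Let $\mathfrak M_u$ consist of the even nonnegative integers if $u>0$, of all nonnegative integers if $u=0$, and of the odd positive integers if $u<0$.

\begin{proposition}\label{p.series}
For all $u\in\R$ and $0<d<\min\{v_*,\frac12\}$,
\begin{align}\label{e.series}
\calL_u(s)=\sum_{m\in\mathfrak M_u}L_m(s),\qquad L_m(s):=e^{tu_-^3/3}s^{u_-}F_m^{v,d}(s).
\end{align}
\end{proposition}

\begin{proof}
By Cauchy's theorem, the terms do not depend on $d$ in the stated range. The case $u>0$ is Lemma~\ref{l.multi}.

Let $0<d<a<\frac14$, and set $\omega_a:=e^{ta^3/3}s^a$. Move the contours of $F_m^{a,d}$ to $(\frac14)$, one at a time. The only pole crossed is $z_i=a$, where $g_a(z_i)s^{z_i}$ has residue $-\omega_a$. The reflection formula
\begin{align}\label{e.reflect}
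w\Gamma(w)\sin\pi w=-\pi/\Gamma(-w),
\end{align}
applied at $w=a-z$ and at $w=a+z$, gives
\begin{align*}
R(a,z)Q(a,z)g_a(z)=g_{-a}(z).
\end{align*}
Thus, after one residue is taken, the other variables carry the weight $g_{-a}$. This weight has no pole in $d\leq\Re z\leq\frac14$. Each of the $m$ variables gives the same residue term, so $F_m^{a,d}=F_m^{a,1/4}+\omega_aF_{m-1}^{-a,1/4}$ for $m\geq1$. Summing over $m$,
\begin{align}\label{e.cross}
\mathsf E^{a,d}=\mathsf E^{a,1/4}+\omega_a\mathsf O^{-a,1/4},\qquad \mathsf O^{a,d}=\mathsf O^{a,1/4}+\omega_a\mathsf E^{-a,1/4}.
\end{align}

The first identity gives $\calL_u(s)=\mathsf E^{u,1/4}+\omega_u\mathsf O^{-u,1/4}$ for $u\in(0,\frac14)$. By Lemma~\ref{l.entire}, both sides are holomorphic in $|u|<\frac14$, so they agree there. At $u=0$ this is \eqref{e.series}. For $u=-v$ with $d<v<\frac14$, we use $\omega_v\omega_{-v}=1$ and the second identity in \eqref{e.cross} to get
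\begin{align*}
\calL_{-v}(s)=\omega_{-v}\big(\mathsf O^{v,1/4}+\omega_v\mathsf E^{-v,1/4}\big)=\omega_{-v}\mathsf O^{v,d}.
\end{align*}
The two ends of this equation are holomorphic in $\Re v>d$. They therefore agree for all $v>d$, and $d$ may be taken arbitrarily small.
\end{proof}

\subsection{Kernel estimates and the decomposition}
Below, $K_s$ and $f_s$ are taken with $a=v$ and $d<\min\{v_*,\frac12\}$.

\begin{lemma}\label{l.kernel}
Fix $j\in\Z_{\geq0}$ and $\e,r>0$. For all $s>0$ and $t\geq1$,
\begin{align}
\norm{D_jK_s}&\leq Cs^re^{t(\Lambda_{v_*}(r)+\e)}&&\text{if }r<\max\{j,1\},\label{e.Kbd}\\
\norm{D_j(s^{-v}f_s)}&\leq Cs^{r-v}e^{tr^3/3}&&\text{if }r<\max\{v+j,v_*\}.\label{e.fbd}
\end{align}
\end{lemma}

\begin{proof}
The operator $D_j$ multiplies the integrand of $K_s$ by $(-z-w)_j$. This factor vanishes at $z+w=1,\dots,j-1$. Hence $(-z-w)_jQ(z,w)$ is holomorphic for $0<\Re(z+w)<\max\{j,1\}$. The poles of $g_v$ in the right half-plane are simple and lie at the points $a\in v_*+\Z_{\geq0}$.

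Suppose first that $r/2$ is not such a point, and take $d<r/2$. Move $z$, and then $w$, from $(d)$ to $(r/2)$. A residue at $z=a<r/2$ contains the factor $\sin\pi(a-w)$, which cancels all poles of $g_v(w)$ in the right half-plane. In this residue we may therefore move $w$ to $(r-a)$. We treat the residues at $w=a$ in the same way. The outcome is
\begin{align}\label{e.shift}
\int_{(d)}\int_{(d)}=\int_{(r/2)}\int_{(r/2)}-\sum_{a<r/2}\Big(\int_{(r-a)}\d w\Res_{z=a}+\int_{(r-a)}\d z\Res_{w=a}\Big).
\end{align}
In each of these finitely many terms, $\Re z=\alpha$ and $\Re w=r-\alpha$ are fixed and positive, with $|\frac r2-\alpha|\leq(\frac r2-v_*)_+$. The term is at most $Cs^re^{\frac t3(\alpha^3+(r-\alpha)^3)}e^{-\alpha x-(r-\alpha)y}$ in absolute value. Since
\begin{align}\label{e.cubic}
\tfrac13\big(\alpha^3+(r-\alpha)^3\big)=\tfrac{r^3}{12}+r(\tfrac r2-\alpha)^2,
\end{align}
we obtain \eqref{e.Kbd} with $\e=0$. If $r/2$ is a pole, take the geometric mean of the bounds at $r-\eta$ and $r+\eta$ for a small $\eta>0$.

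Applied to $s^{-v}f_s$, the operator $D_j$ replaces $\Gamma(v-z)$ in the integrand by $\Gamma(v+j-z)$. The integrand is then holomorphic for $0<\Re z<\max\{v+j,v_*\}$. Moving the contour to $(r)$ proves \eqref{e.fbd}.
\end{proof}

Set $h:=\Lambda_{u_+}$. The ratio $h(r)/r$ is continuous and strictly increasing on $(0,\infty)$, and it tends to $0$ as $r\downarrow0$. We also have
\begin{align}\label{e.h}
\Lambda_u(p)=\tfrac13u_-^3+h(p-u_-)\quad\text{for }p\geq u_-.
\end{align}
If $u>0$ then $h=\Lambda_{v_*}$. If $u\leq0$ then $h(r)=r^3/3>\Lambda_{v_*}(r)$ for $r>0$.

Fix $\rho>u_-$ and an integer $n>\rho_+$. Put $q:=\rho-u_-\in(0,n-u_-)$. We call a quantity \emph{negligible} if it is $O(e^{t(\Lambda_u(\rho)-\kappa)})$ for some $\kappa>0$, uniformly for $\Re p$ in some neighborhood of $\rho$ and $\Im p$ bounded. By compactness and the continuity of $\Lambda_u$, it is enough to prove Theorem~\ref{t.sharp} with negligible errors, for each $\rho$.

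Let $m_*$ be the smallest positive element of $\mathfrak M_u$. Thus $m_*=2$ for $u>0$ and $m_*=1$ for $u\leq0$. We cut \eqref{e.frac} at $s_0:=e^{-\delta t}$, where $\delta>0$ will be small, and write
\begin{align}\label{e.decomp}
\Ex[U_t^p]=\calA_p+\frac1{\Gamma(n-p)}\Big(-\widehat\calA_p+\sum_{m\in\mathfrak M_u,\ m>m_*}\calB_{p,m}+\calC_p\Big),
\end{align}
where
\begin{align*}
\calA_p&:=\frac1{\Gamma(n-p)}\int_0^\infty s^{-p-1}D_nL_{m_*}(s)\,\d s,&\widehat\calA_p&:=\int_{s_0}^\infty s^{-p-1}D_nL_{m_*}(s)\,\d s,\\
\calB_{p,m}&:=\int_0^{s_0}s^{-p-1}D_nL_m(s)\,\d s,&\calC_p&:=\int_{s_0}^\infty s^{-p-1}D_n\calL_u(s)\,\d s.
\end{align*}
The termwise differentiation and integration are justified in Section~\ref{s.higher}. The finiteness of the negative moments needed in \eqref{e.frac} is proved in Section~\ref{s.proof}.

\section{Asymptotics of the leading term}\label{s.lead}

By \eqref{e.multi} and Lemma~\ref{l.kernel}, for each $r\in(0,n-u_-)$ and $\e>0$,
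\begin{align}\label{e.leadbd}
|D_nL_{m_*}(s)|\leq Cs^{r+u_-}e^{t(\frac13u_-^3+h(r)+\e)}.
\end{align}
Hence $\calA_p$ is defined and holomorphic for $u_-<\Re p<n$.

\begin{proposition}\label{p.lead}
For small $\delta$, the term $\widehat\calA_p$ is negligible. If $\rho>\max\{u,2u\}$, then $\calA_p-J(p)$ is negligible. In cases (ii) and (iii) of Theorem~\ref{t.sharp}, $\calA_p$ equals the main term stated there, including its factor $1+O(t^{-1})$.
\end{proposition}

\begin{proof}
Take $r=q/2$ in \eqref{e.leadbd}. For $\Re p$ near $\rho$ we get $|\widehat\calA_p|\leq Ce^{t(\frac13u_-^3+h(q/2)+\e+\delta q)}$. By \eqref{e.h}, this is negligible when $\delta$ and $\e$ are small.

Let $u\leq0$. In the integral defining $L_1$, substitute $p=z+u$ and use $(-p)_n\Gamma(-p)=\Gamma(n-p)$. This gives
\begin{align*}
D_nL_1(s)=\int_{(r)}\Gamma(n-p)J(p)s^p\,\d p,\qquad u<r<n.
\end{align*}
By Mellin inversion, $\calA_p=J(p)$ exactly.

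Now let $u>0$. Write $p=z+w$ and $N_p(z):=(2z-p)\sin(\pi(2z-p))\,g_u(z)g_u(p-z)$. By \eqref{e.reflect}, the integrand of $D_nL_2(s)$ is
\begin{align*}
\frac{(-p)_nN_p(z)}{2p\sin\pi p}\,s^p=-\frac{\Gamma(n-p)\Gamma(p)}{2\pi}N_p(z)s^p.
\end{align*}
It is symmetric in $z$ and $w$. Take $r\in(0,n)$ with $r/2\notin u+\Z$, and shift the contours as in \eqref{e.shift}. In the double integral, substitute $z=\frac p2+\ii k$ and $w=\frac p2-\ii k$ with $k\in\R$. We obtain
\begin{align}\label{e.mellin}
D_nL_2(s)=\int_{(r)}\Gamma(n-p)\Big(I(p)+\sum_{a\in u+\Z_{\geq0},\ a<r/2}J_a(p)\Big)s^p\,\d p,
\end{align}
where
\begin{align*}
I(p):=\frac{\Gamma(p)}{2\pi^2}\int_\R k\sinh(2\pi k)\,g_u(\tfrac p2+\ii k)g_u(\tfrac p2-\ii k)\,\d k,\qquad J_a(p):=\frac{\Gamma(p)}\pi\Res_{z=a}N_p(z).
\end{align*}
The residue of $g_u$ at $u$ is $-e^{tu^3/3}$. Using \eqref{e.reflect} at $w=2u-p$, we find
\begin{align*}
J_u(p)=-\frac1\pi(2u-p)\sin(\pi(2u-p))\,\Gamma(2u-p)\Gamma(2p-2u)\,e^{\frac t3((p-u)^3+u^3)}=J(p).
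\end{align*}

\smallskip\noindent\textbf{Case 1: $\rho>2u$.}
The contribution of $J_u$ to \eqref{e.mellin} is independent of $r\in(2u,n)$, and it contributes exactly $J(p)$ to $\calA_p$. By \eqref{e.cubic}, the sum of the other contributions is at most $Cs^re^{t\Lambda_{u+1}(r)}$ in absolute value. Use this bound with $r$ slightly above $\rho$ for $s\leq1$, and with $r$ slightly below $\rho$ for $s\geq1$. Since $\Lambda_{u+1}(\rho)<\Lambda_u(\rho)$, the difference $\calA_p-J(p)$ is negligible.

\smallskip\noindent\textbf{Case 2: $0<\Re p<2u$.}
For $r<2u$ the sum in \eqref{e.mellin} is empty, so $\calA_p=I(p)$. The integrand of $I(p)$ is even in $k$. Locally uniformly in $p$, it equals
\begin{align*}
e^{tp^3/12}e^{-tpk^2}\Big(2\pi k^2\,\frac{\Gamma(p)^2\Gamma(u-\frac p2)^2}{\Gamma(u+\frac p2)^2}+O\big(k^4e^{C|k|}\big)\Big).
\end{align*}
Integrating with $\int_\R k^2e^{-tpk^2}\d k=\frac{\sqrt\pi}2(pt)^{-3/2}$ gives the main term in (ii).

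\smallskip\noindent\textbf{Case 3: $p=2u$.}
Let $p\uparrow2u$ along the real line. The product $k\sinh(2\pi k)|\Gamma(u-\frac p2+\ii k)|^2$ stays bounded near $k=0$. By dominated convergence, $\calA_{2u}=I(2u)$. At $p=2u$ the integrand is $e^{tp^3/12}e^{-tpk^2}(2\pi+O(k^2e^{C|k|}))$, which gives the main term in (iii).
\end{proof}

\section{Bounds for the remaining terms of the series}\label{s.higher}

By \eqref{e.multi}, $e^{-tu_-^3/3}L_m(s)$ is a multilinear form on $L^1$ spaces, evaluated at $k:=\lceil m/2\rceil$ factors. Each factor is $K_s$, except that one factor is $s^{-v}f_s$ when $m$ is odd. The form does not depend on $s$ or $t$, and its norm is at most $1/(k-1)!$.

The Leibniz rule writes $D_nL_m$ as a sum of $k^n$ such expressions, in which the factors are differentiated $j_1,\dots,j_k$ times with $j_1+\dots+j_k=n$. For fixed $t$, and $s$ in a compact subset of $(0,\infty)$, Lemma~\ref{l.kernel} therefore gives $|D_nL_m(s)|\leq k^nC^k/(k-1)!$. The same holds for every order of differentiation. So \eqref{e.series} may be differentiated term by term.

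Next take $j=0$ in Lemma~\ref{l.kernel}, with $r$ and $\e$ so small that $\frac13r^3+\e\leq\delta r$. This gives
\begin{align}\label{e.small}
\norm{K_s}+\norm{f_s}\leq C\qquad\text{for }s\leq s_0,\ t\geq1.
\end{align}
Summing \eqref{e.series}, we obtain
\begin{align}\label{e.Lbd}
\calL_u(s)\leq Ce^{tu_-^3/3}s^{u_-}\qquad\text{for }s\leq s_0,\ t\geq1.
\end{align}

\begin{proposition}\label{p.higher}
For every $\delta>0$, the quantity $\sum_{m\in\mathfrak M_u,\,m>m_*}\int_0^{s_0}s^{-\Re p-1}|D_nL_m(s)|\,\d s$ is negligible.
\end{proposition}

\begin{proof}
Suppose that $k\geq2$, and consider one of the $k^n$ terms in the Leibniz expansion. Mark every factor with $j_i>0$, and mark the factor $s^{-v}f_s$ if it is present. If only one factor has been marked, mark one more. The number of marked factors is then between $2$ and $n+1$.

Assign to each marked factor its upper limit from Lemma~\ref{l.kernel}: $c_i:=\max\{j_i,1\}$ for $K_s$, and $c_i:=\max\{v+j_i,v_*\}$ for $s^{-v}f_s$. Let $\Sigma$ be the sum of these numbers. When $u<0$ the factor $s^{-v}f_s$ is always present, so in all cases $\Sigma\geq n-u_-$. Only finitely many lists $(c_i)$ occur as $m$ and the term vary. Hence there is $\theta<1$, depending only on $n$ and $u$, such that $c_i/\Sigma\leq\theta$ always.

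Since $h(r)/r$ is strictly increasing, $h(\theta q)/\theta<h(q)$. Choose $q'\in(q,n-u_-)$ and $\e,\kappa>0$ such that
\begin{align*}
h(\theta q')/\theta+(n+1)\e\leq h(q)-\kappa.
\end{align*}
Set $r_i:=q'c_i/\Sigma$. Then $r_i<c_i$, $r_i\leq\theta q'$ and $\sum r_i=q'$, so
\begin{align*}
\sum_ih(r_i)\leq\sum_ir_i\,\frac{h(\theta q')}{\theta q'}=\frac{h(\theta q')}\theta.
\end{align*}
Bound each marked factor by Lemma~\ref{l.kernel} with $r=r_i$, and each unmarked factor by \eqref{e.small}. Only finitely many pairs $(j_i,r_i)$ occur, so the constants do not depend on $m$. For $s\leq s_0$ we get
\begin{align}\label{e.termbd}
|D_nL_m(s)|\leq\frac{k^nC^k}{(k-1)!}\,s^{q'+u_-}e^{t(\Lambda_u(\rho)-\kappa)}.
\end{align}

The only index $m>m_*$ with $k=1$ is $m=2$ in the case $u=0$. There $\Lambda_{v_*}(q)<h(q)$. So \eqref{e.Kbd} with $j=n$ and $r=q'$ gives \eqref{e.termbd} too, provided $q'-q$, $\e$ and $\kappa$ were chosen small enough.

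Finally, $q'+u_->\rho$. Hence $\int_0^1s^{q'+u_--\Re p-1}\d s$ is bounded for $\Re p$ near $\rho$. Summing \eqref{e.termbd} over $m$ proves the claim.
\end{proof}

\section{Proof of Theorems~\ref{t.sharp}, \ref{t.main} and \ref{t.tail}}\label{s.proof}

\subsection{Moments and the large deviation principle}
In view of \eqref{e.decomp} and Propositions~\ref{p.lead} and \ref{p.higher}, Theorem~\ref{t.sharp} reduces to two facts. The moments involved must be finite, and $\calC_p$ must be negligible for small $\delta$. Positive moments are finite by Lemma~\ref{l.short} below, whose proof uses only \eqref{e.robin} and \eqref{e.chaos}.

\smallskip\noindent\textbf{Step 1: Theorem~\ref{t.sharp} for $u\geq0$.}
Here $\rho>0$. Since $|D_n\calL_u(s)|\leq\sup_{x\geq0}x^ne^{-x}$, we have $|\calC_p|\leq Ce^{\delta t\Re p}$. This is negligible for small $\delta$, because $\Lambda_u(\rho)>0$. The prefactors in Theorem~\ref{t.sharp} are positive for real $p$. So Theorem~\ref{t.main}(a) also follows for $u\geq0$ and $p>0$.

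\smallskip\noindent\textbf{Step 2: negative moments.}
We claim that
\begin{align}\label{e.neg}
\limsup_{t\to\infty}\tfrac1t\log\Ex[U_t^{-N}]\leq0\qquad\text{for all }u\in\R,\ N>0.
\end{align}
By Lemma~\ref{l.compare}(a), we may assume $u\geq0$. We deduce \eqref{e.neg} from the upper tail. The use of Ehrhard's inequality for lower deviations of convex functions is taken from \cite{PV18}.

By Step 1 and Lemma~\ref{l.tilt}, for all small $y>0$ we have $\Pr[H_t>ty]=\exp(-t(by^{3/2}+o(1)))$. Here $b=\frac43$ if $u>0$ and $b=\frac23$ if $u=0$. Fix a small $y$, and set $\psi(r):=\mathcal N^{-1}(\Pr[H_t\leq r])$ and $\alpha:=\sqrt{2bt}\,y^{3/4}$. Then $\psi(ty)\sim\alpha$ and $\psi(16ty)\sim8\alpha$. By Lemma~\ref{l.compare}(b), for large $t$ and all $r\leq0$,
\begin{align*}
\psi(r)\leq\psi(ty)-(ty-r)\frac{\psi(16ty)-\psi(ty)}{15ty}\leq\alpha\Big(2+\frac r{3ty}\Big).
\end{align*}
Thus $\Pr[H_t\leq r]\leq\Pr[G\leq r]$ for $r\leq0$, where $G$ is Gaussian with mean $-6ty$ and variance $(3ty/\alpha)^2\leq7t\sqrt y$. It follows that
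\begin{align*}
\Ex[U_t^{-N}]\leq1+\Ex[e^{-NG}]\leq1+\exp\big(t(6Ny+4N^2\sqrt y)\big).
\end{align*}
Letting $t\to\infty$ and then $y\downarrow0$ proves \eqref{e.neg}.

\smallskip\noindent\textbf{Step 3: Theorem~\ref{t.sharp} for $u<0$.}
By \eqref{e.neg}, identity \eqref{e.frac} applies for large $t$. Fix $M>0$. We show that, uniformly for real $|r|\leq M$,
\begin{align}\label{e.larges}
\int_{s_0}^\infty s^{-r-1}\calL_u(s/2)\,\d s\leq Ct\,e^{t(\frac13u^3+\delta(v+M))}.
\end{align}
On $[s_0,1/s_0]$, monotonicity and \eqref{e.Lbd} give $\calL_u(s/2)\leq\calL_u(s_0/2)\leq Ce^{t(u^3/3+\delta v)}$. The integral of $s^{-r-1}$ over this interval is at most $2\delta te^{\delta Mt}$. For $s\geq1/s_0$, use $\calL_u(s/2)\leq Cs^{-N}\Ex[U_t^{-N}]\leq Cs^{-N}e^t$. This range contributes at most $Ce^{t-\delta(N-M)t}$, which is $O(e^{tu^3/3})$ for large $N$. This proves \eqref{e.larges}.

Since $x^ne^{-x}\leq Ce^{-x/2}$, we have $|D_n\calL_u(s)|\leq C\calL_u(s/2)$. As $\Lambda_u(\rho)>\frac13u^3$, the bound \eqref{e.larges} shows that $\calC_p$ is negligible for small $\delta$. Theorem~\ref{t.sharp} is now proved, and with it Theorem~\ref{t.main}(a) for all $p>u_-$.

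\smallskip\noindent\textbf{Step 4: the orders $p\leq u_-$.}
The function $\lambda_t(p):=\frac1t\log\Ex[U_t^p]$ is convex. For $p\leq u_-<p_1<p_2$ this gives
\begin{align*}
\liminf_{t\to\infty}\lambda_t(p)\geq\Lambda_u(p_1)+(p-p_1)\frac{\Lambda_u(p_2)-\Lambda_u(p_1)}{p_2-p_1}.
\end{align*}
Let $p_1,p_2\downarrow u_-$. Since $\Lambda_u$ is $C^1$ and $\Lambda_u'(u_-)=0$, we get $\liminf\lambda_t(p)\geq\frac13u_-^3$.

For $u\geq0$, the matching upper bound is \eqref{e.neg}, the case $p=0$ being trivial. For $p<u<0$, use \eqref{e.frac} with $n=0$. By \eqref{e.Lbd}, the integral over $(0,s_0)$ is $O(e^{tu^3/3})$. The rest is bounded by \eqref{e.larges}. Letting $\delta\downarrow0$ gives $\limsup\lambda_t(p)\leq\frac13u^3$. For $p=u<0$, use $2\lambda_t(u)\leq\lambda_t(u-\eta)+\lambda_t(u+\eta)$ and let $\eta\downarrow0$. This completes Theorem~\ref{t.main}(a).

\smallskip\noindent\textbf{Step 5: Theorem~\ref{t.main}(b).}
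The function $\Lambda_u$ is finite and differentiable on $\R$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DemZei} gives the large deviation principle with good rate function $\sup_p\{py-\Lambda_u(p)\}$. This supremum is infinite for $y<0$. For $y\geq0$, it is attained at
\begin{align}\label{e.py}
p=2\sqrt y\quad\text{if }\sqrt y\leq u,\qquad p=u+\sqrt y\quad\text{if }\sqrt y\geq u,
\end{align}
and it equals $\Phi_u(y)$. \qed

\subsection{Exact tails and cumulants}
We prove Theorem~\ref{t.tail}. Let $p$ be given by \eqref{e.py}. The assumptions on $y$ ensure that $p\neq0$ and that $p$ lies in region (i) or (ii) of Theorem~\ref{t.sharp}. Set $\sigma^2:=\Lambda_u''(p)$, which is $2\sqrt y$ in region (i) and $\sqrt y$ in region (ii).

Let $\mu_t$ be the law of $H_t-ty$ under $U_t^p\,\d\Pr/\Ex[U_t^p]$. Its characteristic function is $\chi_t(\theta)=e^{-\ii\theta ty}\Ex[U_t^{p+\ii\theta}]/\Ex[U_t^p]$. In both regions the exponent in Theorem~\ref{t.sharp} is a real cubic polynomial in the order. Hence $\chi_t(\theta/\sqrt t)\to e^{-\sigma^2\theta^2/2}$, and on each bounded set of $\theta$,
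\begin{align}\label{e.chf}
|\chi_t(\theta)|\leq Ce^{-t\sigma^2\theta^2/2}+Ce^{-\kappa t/2}.
\end{align}

Set $\nu_t:=\sigma\sqrt{2\pi t}\,\mu_t$. By Fourier inversion, $\int G\,\d\nu_t\to\int G\,\d x$ for every continuous integrable $G$ whose Fourier transform has compact support. By the standard criterion for local limit theorems \cite[Chapter 10]{Bre68}, $\nu_t$ converges vaguely to Lebesgue measure. Now take one such $G$ with $G\geq\mathbf 1_{[0,1]}$. Applying \eqref{e.chf} to its translates shows that $\nu_t([x,x+1])$ is bounded uniformly in $x$ and in large $t$. Consequently $\int_{px\geq0}e^{-px}\nu_t(\d x)\to1/|p|$, and
\begin{align*}
\Pr[p(H_t-ty)\geq0]=\Ex[U_t^p]\,e^{-pty}\int_{px\geq0}e^{-px}\mu_t(\d x)\sim\frac{\Ex[U_t^p]\,e^{-pty}}{|p|\,\sigma\sqrt{2\pi t}}.
\end{align*}
Substituting Theorem~\ref{t.sharp} gives (a) and (b).

For (c), let $u<0$. Region (i) then contains a closed disc centered at $0$. On a smaller disc we have $|J(p)|\geq ce^{t(\Lambda_u(\Re p)-\kappa/2)}$, and so $\log\Ex[U_t^p]=\log J(p)+O(e^{-\kappa t/2})$. Cauchy's estimates allow us to differentiate this at $p=0$, which gives (c). \qed

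\section{Proof of Theorem~\ref{t.ends}}\label{s.ends}

Fix $p>0$. Let $\calZ^\Wall:=\calZ^A-\calZ^\Dir\geq0$ be the contribution of the paths that visit the wall. For $\bullet\in\{\R,A,\Wall\}$, set
\begin{align*}
M^\bullet(T;x,y):=\Ex\big[(e^{T/24}\calZ^\bullet_{0,T}(x,y))^p\big].
\end{align*}
Put $b:=(\frac p2-u)_+$. The law of $\calZ^\R_{0,T}(x,y)/\varphi_T(x-y)$ does not depend on $x,y$. So \eqref{e.DT} and Theorem~\ref{t.main}(a) give, as $T\to\infty$ and uniformly in $x,y$,
\begin{align}\label{e.known}
M^\R(T;x,y)=e^{-\frac{p(x-y)^2}{2T}}e^{T(\frac{p^3}{24}+o(1))},\qquad M^A(T;0,0)=e^{T(\frac{p^3}{24}+\frac{pb^2}2+o(1))}.
\end{align}
We reduce the theorem to \eqref{e.known} by cutting and joining polymers over short time intervals.

\subsection{Short time intervals}
Set $w^\R_T(x,y)=w^A_T(x,y):=\varphi_T(x-y)$ and $w^\Wall_T(x,y):=\varphi_T(x+y)$. The arguments range over $\R$ when $\bullet=\R$, and over $\R_{\geq0}$ otherwise.

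\begin{lemma}\label{l.short}
Fix $T_0>0$, and let $\bullet\in\{\R,A,\Wall\}$. Uniformly over $T\in(0,T_0]$, and over random measures $\mu$ on pairs $(x,y)$ that are independent of $\calZ^\bullet_{0,T}$,
\begin{align*}
\Ex\Big[\Big(\int\calZ^\bullet_{0,T}\,\d\mu\Big)^p\Big]\asymp\Ex\Big[\Big(\int w_T^\bullet\,\d\mu\Big)^p\Big].
\end{align*}
In particular, $M^\bullet(T;x,y)\asymp w^\bullet_T(x,y)^p$.
\end{lemma}

\begin{proof}
By \eqref{e.robin}, $(P_T^A-P_T^\Dir)(x,y)=2\varphi_T(x+y)\Ex[e^{-A\zeta}]$, where $\zeta\geq0$ satisfies
\begin{align*}
\Pr[\zeta>z]=\varphi_T(x+y+z)/\varphi_T(x+y)\leq e^{-z^2/2T_0}.
\end{align*}
So $P^A_T-P^\Dir_T\asymp w^\Wall_T$, and therefore $P_T^A\asymp w^A_T$. Thus $\Ex[\calZ^\bullet_{0,T}]\asymp w_T^\bullet$ in all three cases.

For $\bullet=\R$, the standard Gaussian computation bounds the $L^2$ norm of the $k$-th kernel in \eqref{e.chaos} by $\varphi_T(x-y)C^k/\Gamma(\frac{k+1}2)^{1/2}$. The kernel for $\bullet=A$ is at most $C^{k+1}$ times the kernel for $\bullet=\R$. For $\bullet=\Wall$, telescope $\prod P^A-\prod P^\Dir$ into $k+1$ terms, the $i$-th of which contains the factor $(P^A-P^\Dir)(x_i,x_{i+1})$. After changing the signs of $x_{i+1},\dots,x_{k+1}$, this term is at most $C^{k+1}$ times the whole-line kernel from $x$ to $-y$. Gaussian hypercontractivity now gives $\norm{\calZ^\bullet_{0,T}(x,y)}_{L^N(\Pr)}\leq C_Nw^\bullet_T(x,y)$ for every $N\geq2$.

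Condition on $\mu$. By truncation, we may assume $0<\int w_T^\bullet\,\d\mu<\infty$. The ratio $X:=\int\calZ^\bullet_{0,T}\,\d\mu\big/\int w_T^\bullet\,\d\mu$ has mean at least $c$. By Minkowski's inequality, its $L^N$ norm is at most $C_N$. H\"older's inequality and the Paley--Zygmund inequality then give $\Ex[X^p\,|\,\mu]\asymp1$.
\end{proof}

Consider a composition of kernels over disjoint time intervals. By Lemma~\ref{l.short}, we may exchange a short factor $\calZ^\bullet$ with $w^\bullet$, in either direction, at the cost of a constant factor in the $p$-th moment.

\begin{lemma}\label{l.glue}
For all $S,S'\geq1$ and $x,y,z\geq0$,
\begin{align}
M^A(S+S';x,z)&\geq c\,M^A(S;x,y)M^A(S';y,z),\label{e.glue}\\
M^\Wall(S+S';x,z)&\geq c\,M^A(S;x,0)M^A(S';0,z).\label{e.glueW}
\end{align}
For all $T\geq1$ and $x,z\geq0$,
\begin{align}\label{e.split}
M^\Wall(T;x,z)\leq CT^{2p+2}\sup\,M^\R(S_1;x,0)M^A(S_2;0,0)M^\R(S_3;0,z),
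\end{align}
where the supremum is over $S_1,S_2,S_3\geq1$ with $T\leq S_1+S_2+S_3\leq T+4$.
\end{lemma}

\begin{proof}
Split $[0,S+S']$ at $S-\frac12$ and $S+\frac12$. Replace the middle factor of $\calZ^A$ by
\begin{align*}
\varphi_1(a-a')\geq c\,\varphi_{1/2}(a-y)\varphi_{1/2}(y-a').
\end{align*}
The resulting lower bound is a product of two independent variables. In each of them, replace $\varphi_{1/2}$ by an independent kernel $\calZ^A$ of duration $\frac12$. This proves \eqref{e.glue}.

With the same splitting, $\calZ^\Dir\leq\calZ^A$ gives $\calZ^\Wall_{0,S+S'}\geq\calZ^A\calZ^\Wall\calZ^A$. Since $\varphi_1(a+a')\geq c\,\varphi_{1/2}(a)\varphi_{1/2}(a')$, the same argument proves \eqref{e.glueW}.

For \eqref{e.split}, divide $[0,T]$ into $N:=\lfloor T\rfloor$ intervals of length $\tau:=T/N\in[1,2]$. Write $\calZ^A=\calZ^\Dir+\calZ^\Wall$ on each interval. Expand the product, and group the terms by the first index $i$ and the last index $j$ that carry $\calZ^\Wall$. This expresses $\calZ^\Wall_{0,T}$ as a sum of at most $N^2$ terms. For $i<j$ the term is
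\begin{align*}
\calZ^\Dir_{0,(i-1)\tau}\;\calZ^\Wall_{(i-1)\tau,i\tau}\;\calZ^A_{i\tau,(j-1)\tau}\;\calZ^\Wall_{(j-1)\tau,j\tau}\;\calZ^\Dir_{j\tau,T},
\end{align*}
where a kernel of duration zero is the identity. For $i=j$, the three middle factors reduce to a single $\calZ^\Wall$.

Replace each $\calZ^\Wall$ by $\varphi_\tau(a+a')\leq C\varphi_\tau(a)\varphi_\tau(a')$, and bound $\calZ^\Dir$ by $\calZ^\R$. The term becomes a product of independent variables. In each of them, replace every $\varphi_\tau$ by an independent kernel $\calZ^\R$ or $\calZ^A$ of duration $\tau$ with one end at $0$. The $p$-th moment of the term, normalized as in $M^\bullet$, is then at most
\begin{align*}
C\,M^\R(i\tau;x,0)\,M^A((j-i+1)\tau;0,0)\,M^\R((N-j+1)\tau;0,z).
\end{align*}
This also holds for $i=j$, because $M^A(\tau;0,0)\asymp1$. The three durations add up to $T+2\tau$. Summing over $i\leq j$ gives \eqref{e.split}.
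\end{proof}

\subsection{Conclusion of the proof}
We first show that, for $x,x'\geq0$ and $\sigma>0$,
\begin{align}\label{e.travel}
\liminf_{t\to\infty}\tfrac1t\log M^A(2\sigma t;tx,tx')\geq\frac{\sigma p^3}{12}-\frac{p(x-x')^2}{4\sigma}.
\end{align}
For $x=x'=0$ this follows from \eqref{e.known}. Otherwise, fix a large $S$. Cut the segment from $(0,tx)$ to $(2\sigma t,tx')$ into $N:=\lfloor2\sigma t/S\rfloor$ equal pieces. They have duration $S_t\to S$ and spatial endpoints $X_0,\dots,X_N$. By \eqref{e.glue},
\begin{align*}
M^A(2\sigma t;tx,tx')\geq c^N\prod_{i<N}M^A(S_t;X_i,X_{i+1}),
\end{align*}
where $c$ does not depend on $S$.

The steps $|X_{i+1}-X_i|$ are bounded in $t$. By Lemma~\ref{l.short}, each factor and its whole-line counterpart are at least $c(S)>0$, and the corresponding kernels have bounded moments of every order. By Lemma~\ref{l.compare}(a), on each piece,
\begin{align*}
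\Ex|\calZ^A-\calZ^\R|\leq\Ex[\calZ^A-\calZ^\Dir]+\Ex[\calZ^\R-\calZ^\Dir]\leq C(S)\varphi_{S_t}(X_i+X_{i+1}).
\end{align*}
Hence $M^A(S_t;X_i,X_{i+1})\geq\frac12M^\R(S_t;X_i,X_{i+1})$ once $X_i$ exceeds a constant depending on $S$. Since $(x,x')\neq(0,0)$, the number of other indices $i$ stays bounded as $t\to\infty$. Apply \eqref{e.known}, let $t\to\infty$, and then let $S\to\infty$. This proves \eqref{e.travel}.

Next we show that
\begin{align}\label{e.wall}
\lim_{t\to\infty}\tfrac1t\log M^\Wall(2t;tx,tx')=\frac{p^3}{12}+p\sup_{0<\sigma\leq1}\Big\{(1-\sigma)b^2-\frac{\bar x^2}\sigma\Big\}=\Lambda_{u+\bar x}(p)-p\bar x^2.
\end{align}
The second equality holds because the supremum equals $(b-\bar x)_+^2-\bar x^2$. For the upper bound, insert \eqref{e.known} into \eqref{e.split}, using Lemma~\ref{l.short} for bounded durations. Then write $S_1+S_3=2\sigma t$ and use $\frac{x^2}{S_1}+\frac{x'^2}{S_3}\geq\frac{(x+x')^2}{S_1+S_3}$. For the lower bound, take $\sigma_1,\sigma_2,\sigma_3>0$ with sum $1$. By \eqref{e.glue} and \eqref{e.glueW},
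\begin{align*}
M^\Wall(2t;tx,tx')\geq c\,M^A(2\sigma_1t;tx,0)\,M^A(2\sigma_2t;0,0)\,M^A(2\sigma_3t;0,tx').
\end{align*}
Apply \eqref{e.travel} to the outer factors and \eqref{e.known} to the middle one. Optimizing over the $\sigma_i$ gives \eqref{e.wall}.

\smallskip\noindent\textbf{Proof of (a).}
By Lemma~\ref{l.compare}(a), $\calZ^\Wall\leq\calZ^A\leq\calZ^\R+\calZ^\Wall$. The claim follows from \eqref{e.known}, \eqref{e.wall}, and \eqref{e.travel} with $\sigma=1$.

\smallskip\noindent\textbf{Proof of (b).}
Apply Lemma~\ref{l.tilt} separately to $e^{t/12}\calZ^\R_{0,2t}(tx,tx')$ and to $e^{t/12}\calZ^\Wall_{0,2t}(tx,tx')$. Their upper tails at level $e^{ty}$ have rates $\frac43(y+\hat x^2)^{3/2}$ and $\Phi_{u+\bar x}(y+\bar x^2)$, respectively. Both rates are continuous in $y$. So $\calZ^A\leq\calZ^\R+\calZ^\Wall$ gives the upper bound in (b), and $\calZ^A\geq\calZ^\Wall$ gives the lower bound with the second rate.

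For the lower bound with the first rate, choose $A'\geq A$ such that $u':=A'+\frac12>(y+\hat x^2)^{1/2}$. By (a), the exponent for $\calZ^{A'}$ equals $\frac{p^3}{12}-p\hat x^2$ on $(0,2u')$. By Lemma~\ref{l.tilt}, its upper tail at level $e^{ty}$ has rate $\frac43(y+\hat x^2)^{3/2}$. Finally, $\calZ^A\geq\calZ^{A'}$.

\smallskip\noindent\textbf{Proof of (c).}
Let $T=2t$ and $Y:=e^{T/24}\int_0^\infty f(x)\calZ^A_{0,T}(x,0)\,\d x$. For $z\geq0$,
\begin{align*}
c\,\varphi_{1/2}(z)\leq\int_0^\infty f(x)\varphi_1(x-z)\,\d x\leq C\sum_{i\geq0}\varphi_1(z-i).
\end{align*}
Apply Lemma~\ref{l.short} on the time interval $[0,1]$. Use Minkowski's inequality if $p\geq1$, and subadditivity if $p<1$. With $\bar p:=\max\{p,1\}$, we get
\begin{align*}
c\,M^A(T-\tfrac12;0,0)\leq\Ex[Y^p]\leq C\Big(\sum_{i\geq0}M^A(T;i,0)^{1/\bar p}\Big)^{\bar p}.
\end{align*}
Since $\calZ^\Dir$ vanishes at the wall, $M^A(T;i,0)=M^\Wall(T;i,0)$. By \eqref{e.split} and \eqref{e.known}, this is at most $e^{t(\Lambda_u(p)+o(1))}e^{-pi^2/(2T+8)}$, uniformly in $i$. The sum over $i$ contributes only a power of $T$. Hence $\Ex[Y^p]=e^{t(\Lambda_u(p)+o(1))}$. \qed

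\end{document}
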